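# A DIRECT SOLUTION OF THE DIVIDEND PROBLEM WITH REVERSIBLE TECHNOLOGY INVESTMENT

Claude

*Autonomous unpublished manuscript*

We give a short proof of the main result of Ly Vath, Pham and Villeneuve on a firm that chooses its dividends and may buy or resell a more profitable technology. That result decouples a mixed singular/switching control problem into a pure stopping problem and a pure singular control problem. We work with the price that the firm would be willing to pay for the technology. Both switching constraints hold when this price lies between the resale price and the purchase price. A monotonicity lemma and the intermediate value theorem then produce the value functions, and Itô's formula verifies them. Neither dynamic programming nor viscosity solutions are used. All parameter values are covered, and the free boundaries are determined by one scalar equation.

**1. Introduction.** A firm with a Brownian cash reserve maximizes its expected discounted dividends by paying out everything above a fixed barrier; see Shreve, Lehoczky and Gaver [11] and Jeanblanc and Shiryaev [7]. Décamps and Villeneuve [6] gave such a firm an irreversible growth option and reduced its problem to optimal stopping. Ly Vath, Pham and Villeneuve [8] made the investment reversible, so that the value of each technology depends on that of the other. Related models were later treated with viscosity solutions by Chevalier, Ly Vath and Scotti [4], Azcue and Muler [1] and Pierre, Villeneuve and Warin [9].

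Our subject is the main result of [8], namely its Theorems 5.1–5.3. The only earlier proof we know is the original one. It assumes the dynamic programming principle and establishes, in turn, continuity, the viscosity property, a comparison principle and smooth fit. It then analyzes the switching regions, and finally adapts the stopping arguments of [6].

Here we construct the solution directly. Whatever the firm receives when it gives up the modern technology, its value in that technology is a translate of one explicit function $U_1$. We compare a candidate $F$ for the value in the old technology with the appropriate translate *horizontally*. The distance between the two graphs is the firm's reservation price for the modern technology. One application of the chain rule shows that this price cannot fall and then rise (Lemma 4.1). It remains to adjust one parameter in $F$ until the largest reservation price equals the purchase price. Smooth fit is then the first-order condition at a maximum, and both switching constraints follow at once.

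Several ingredients are borrowed. The reduction to stopping and the two possible shapes of the value function are due to [6] and [8], and they suggested our family of candidates. The verification argument is standard; compare Proposition 3.1 of [8]. That a supersolution for the larger drift is also one for the smaller drift is used in [8]. Moving a harmonic function until it touches an obstacle is familiar from optimal stopping and switching; see Dayanik and Karatzas [5] and Bayraktar and Egami [2]. What we add is the reservation price, its monotonicity and the resulting scalar equation. No result of [6] or [8] is assumed. The uniqueness theorem for viscosity solutions, which serves as a tool in [8], is neither needed nor reproved.

Section 2 recalls the model, and Section 3 contains the verification argument. In Section 4 we study the reservation price and locate the free boundaries. The main result is stated and proved in Section 5, which ends with two consequences for computation.

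**2. Model formulation: dividends with two technologies.** Let $W$ be a Brownian motion on a filtered probability space satisfying the usual conditions. Fix
$$\rho>0,\qquad \sigma>0,\qquad 0\le\mu_0<\mu_1,\qquad g>0,\qquad 0<\lambda<1.$$
Regime $0$ is the old technology and regime $1$ the modern one. The latter is bought for $g$ and resold for
$$c=(1-\lambda)g\in(0,g).$$
The switching costs are thus $g_{01}=g$ and $g_{10}=-c$.

A strategy consists of an adapted, càdlàg, nondecreasing dividend process $Z$ with $Z_{0^-}=0$, and of stopping times $\tau_1\le\tau_2\le\cdots$ in $[0,\infty]$ tending to infinity. The regime $I$ starts from $I_{0^-}=i$ and changes at each $\tau_n$. If $K_t$ is the total cost of the switches made in $[0,t]$, the cash reserve obeys
$$dX_t=\mu_{I_t}\,dt+\sigma\,dW_t-dZ_t-dK_t,\qquad X_{0^-}=x.$$
Bankruptcy occurs at $T=\inf\{t\ge0:X_t<0\}$. The value functions are
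$$v_i(x)=\sup\mathbb E\Big[\int_{[0,T)}e^{-\rho t}\,dZ_t\Big],\qquad i=0,1,\tag{2.1}$$
the supremum being over all strategies. They vanish for $x<0$.

REMARK 2.1. A final lump sum that leaves $X_T=0$ is not counted in (2.1). Paying only a fraction $1-\varepsilon$ of it, and taking no further action, postpones bankruptcy, so that this fraction is counted. Hence counting such lump sums does not change $v_i$, and we count them when we call a strategy optimal. For the strategies below this matters only if $\mu_0=0$.

**3. Verification and bounds on the value functions.** Write $\mathcal L_i\varphi=\frac12\sigma^2\varphi''+\mu_i\varphi'$. We use the fact that Itô's formula for semimartingales remains valid for functions with an absolutely continuous derivative ([10], Chapter IV, Theorem 71). Isolated jumps of $\varphi''$ play no role, since $X$ spends zero time at any given point.

PROPOSITION 3.1. *Let $\varphi_0,\varphi_1:[0,\infty)\to[0,\infty)$ be $C^1$ and piecewise $C^2$, with bounded first derivatives and $\varphi_0(0)=0$. Assume that*
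$$\rho\varphi_i-\mathcal L_i\varphi_i\ge0,\qquad \varphi_i'\ge1,\qquad i=0,1,\tag{3.1}$$
$$\varphi_0(x)\ge\varphi_1(x-g)\quad(x\ge g),\qquad \varphi_1(x-c)\ge\varphi_0(x)\quad(x\ge c).\tag{3.2}$$
*Then $v_i\le\varphi_i$. Moreover, a strategy started from $(x,i)$ is optimal, and $v_i(x)=\varphi_i(x)$, if the following hold up to and including time $T$:*

(a) *$(\rho\varphi_{I_t}-\mathcal L_{I_t}\varphi_{I_t})(X_t)=0$ for almost every $t$;*

(b) *dividends are paid only at, or across, levels where $\varphi_{I}'=1$, and switches occur only where the corresponding inequality in (3.2) is an equality;*

(c) *$X$ is bounded, and $(X_T,I_T)=(0,0)$ on $\{T<\infty\}$.*

PROOF. Extend each $\varphi_i$ affinely to a $C^1$ function on $\mathbb R$. For any strategy, Itô's formula between switching times gives
$$e^{-\rho t}\varphi_{I_t}(X_t)+\int_{[0,t]}e^{-\rho u}\,dZ_u=\varphi_i(x)+M_t-A_t.\tag{3.3}$$
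Here $M_t=\sigma\int_0^te^{-\rho u}\varphi_{I_u}'(X_u)\,dW_u$ is a martingale bounded in $L^2$ and, with $Z^{\rm cont}$ the continuous part of $Z$,
$$\begin{aligned}A_t={}&\int_0^te^{-\rho u}(\rho\varphi_{I_u}-\mathcal L_{I_u}\varphi_{I_u})(X_u)\,du+\int_0^te^{-\rho u}(\varphi_{I_u}'(X_u)-1)\,dZ^{\rm cont}_u\\&+\sum_{0\le u\le t}e^{-\rho u}\big[\varphi_{I_{u^-}}(X_{u^-})-\varphi_{I_u}(X_u)-\Delta Z_u\big].\end{aligned}$$

Before $T$ the two integrands are nonnegative by (3.1), and so are the brackets. To see the latter, let $j=I_{u^-}$, and put $y=X_{u^-}$ if $I_u=j$ and $y=X_{u^-}-g_{j,1-j}$ otherwise. Any additional pair of switches at time $u$ costs $\lambda g>0$, so $y\ge X_u+\Delta Z_u\ge0$. By (3.2) and (3.1),
$$\varphi_j(X_{u^-})\ge\varphi_{I_u}(y)\ge\varphi_{I_u}(X_u)+\Delta Z_u.$$
Dropping the first term of (3.3), letting $t\uparrow T$ and taking expectations, we get, with $A_{0^-}=0$,
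$$\mathbb E\Big[\int_{[0,T)}e^{-\rho u}\,dZ_u\Big]\le\varphi_i(x)-\mathbb E[A_{T^-}]\le\varphi_i(x).\tag{3.4}$$

Under (a) and (b), $A$ vanishes on $[0,T]$. Take expectations in (3.3) at $t\wedge T$ and let $t\to\infty$. The first term tends to zero by (c), so the strategy earns $\varphi_i(x)$. $\square$

**4. Qualitative results on the reservation price.**

4.1. *Benchmarks.* Consider the two problems without switching,
$$\hat V_0(x)=\sup_Z\mathbb E\Big[\int_{[0,T_0)}e^{-\rho t}dZ_t\Big],\qquad w_1^L(x)=\sup_Z\mathbb E\Big[\int_{[0,T_1)}e^{-\rho t}dZ_t+e^{-\rho T_1}L\Big].\tag{4.1}$$
The regime is frozen at $0$ in the first and at $1$ in the second, $T_i$ is the first time that $X\le0$, and $L\ge0$ is a liquidation value. Both functions are set to zero for $x<0$.

Let $\psi_i$ solve $\mathcal L_i\psi_i=\rho\psi_i$ on $\mathbb R$ with $\psi_i(0)=\mu_i/\rho$ and $\psi_i'(0)=1$. Then $\psi_i''(0)=0$ and
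$$\psi_i'(x)=\frac{m_i^+e^{m_i^-x}-m_i^-e^{m_i^+x}}{m_i^+-m_i^-},$$
where $m_i^-<0<m_i^+$ are the roots of $\frac12\sigma^2m^2+\mu_im=\rho$. So $\psi_i'$ is strictly convex, with minimum $1$ at the origin. Define
$$U_i(x)=\psi_i(x)\quad(x\le0),\qquad U_i(x)=x+\mu_i/\rho\quad(x\ge0).$$
This is a concave, increasing $C^2$ bijection of $\mathbb R$, and
$$\rho U_i-\mathcal L_iU_i=\rho x^+,\qquad U_i'>1\text{ on }(-\infty,0),\qquad U_i'=1\text{ on }[0,\infty).\tag{4.2}$$

The classical solutions of (4.1), found in [3, 7, 11], are translates of these functions. For $x\ge0$,
$$\begin{aligned}\hat V_0(x)&=U_0(x-\hat x_0),&\hat x_0&=-U_0^{-1}(0)\ge0,\\ w_1^L(x)&=U_1(x-x_1^L),&x_1^L&=-U_1^{-1}(L).\end{aligned}\tag{4.3}$$
Note that $x_1^L>0$ exactly when $L<\mu_1/\rho$. The *barrier policy at $b$* pays the least dividends that keep the reserve at or below $b^+$, until the reserve reaches zero. It is optimal in (4.1) with $b=\hat x_0$ and $b=x_1^L$, respectively.

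These facts also follow from (3.3) without switching. By (4.2), each translate in (4.3) satisfies (3.1) and is at least the liquidation value. Letting $t\uparrow T_i$ shows that it is an upper bound. Under the barrier policy $A=0$, which gives equality. (If $b\le0$, approximate by paying $(1-\varepsilon)x$ at once and closing by time $\varepsilon$.)

As in [8], we write $\hat V_1=w_1^L$ and $\hat x_1=x_1^L$ when $L=\hat V_0(c)$.

4.2. *Monotonicity of the reservation price.* Let $F:[0,\infty)\to[0,\infty)$ be a $C^1$ candidate for $v_0$. The matching candidate for $v_1$ is
$$w_F(x)=U_1\big(x+U_1^{-1}(F(c))\big),\qquad x\in\mathbb R,$$
which equals $w_1^{F(c)}$ on $[0,\infty)$. We define the *reservation price*
$$P_F(x)=x-U_1^{-1}(F(x))+U_1^{-1}(F(c)),$$
so that
$$F(x)=w_F\big(x-P_F(x)\big),\qquad P_F(c)=c.\tag{4.4}$$
Since $w_F$ is increasing,
$$c\le P_F\le g\ \text{ on }[c,\infty)\quad\Longrightarrow\quad(F,w_F)\text{ satisfies (3.2)}.\tag{4.5}$$

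LEMMA 4.1. *Assume that $F$ is $C^2$ and solves $\mathcal L_0F=\rho F$ on the open set $\{x>0:F'(x)>1\}$. If $P_F'(z)\ge0$, then $P_F'\ge0$ on $[0,z]$.*

PROOF. Put $h=U_1^{-1}\circ F$, so that $P_F'=1-h'$. If the claim fails, there is an interval $(y_1,y_2)\subset(0,z)$ on which $h'>1$, with $h'(y_2)=1$. On it $F'=U_1'(h)h'>1$. The equation for $F=U_1(h)$ and (4.2) therefore give
$$\tfrac12\sigma^2\big[U_1''(h)h'^2+U_1'(h)h''\big]+\mu_0U_1'(h)h'=\rho U_1(h)\ge\tfrac12\sigma^2U_1''(h)+\mu_1U_1'(h).$$
By concavity $U_1''(h)h'^2\le U_1''(h)$, and hence
$$\tfrac12\sigma^2h''\ge\mu_1-\mu_0h'.$$
The right-hand side tends to $\mu_1-\mu_0>0$ at $y_2$. So $h'<h'(y_2)=1$ just to the left of $y_2$, a contradiction. $\square$

Set
$$\hat P=P_{\hat V_0},\qquad d=\frac{\mu_1-\mu_0}{\rho},\qquad \hat p=d+\hat x_0-\hat x_1.$$

COROLLARY 4.1. *The function $\hat P$ is nondecreasing. It equals $\hat p$ wherever $\hat V_0\ge\mu_1/\rho$, that is, on $[\hat x_0+d,\infty)$.*

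PROOF. On that half-line $U_1^{-1}(\hat V_0(x))=x-\hat x_0-d$, so $\hat P=\hat p$. Apply Lemma 4.1 with $z$ arbitrarily large. $\square$

4.3. *The free boundaries.* If $\hat p>g$, the candidate $\hat V_0$ has to be raised. For $s<0$, let
$$a_s=0,\qquad F_s(x)=(1-s)\psi_0(x-\hat x_0).$$
For $s\ge0$, let
$$a_s=\hat x_0+s,\qquad F_s(x)=\begin{cases}\hat V_0(x),&0\le x\le a_s,\\ \psi_0(x-a_s)+s\psi_0'(x-a_s),&x\ge a_s.\end{cases}$$
The last two pieces meet with value $\mu_0/\rho+s$ and slope $1$. Thus each $F_s$ is $C^1$, and $F_s(x)$ is jointly continuous in $(s,x)$. Since $\psi_0'\ge U_0'$ everywhere, and $\psi_0'>1$ and $\psi_0''>0$ on $(0,\infty)$, we have
$$F_s=\hat V_0\ \text{ on }[0,a_s],\qquad \mathcal L_0F_s=\rho F_s\ \text{ and }\ F_s'>\hat V_0'\ge1\ \text{ on }(a_s,\infty).\tag{4.6}$$
In particular, Lemma 4.1 applies to every $F_s$.

PROPOSITION 4.1. *Suppose that $\hat p>g$. Then the equation*
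$$N(s):=\max_{x\ge c}P_{F_s}(x)=g\tag{4.7}$$
*has a root $s<d$. For any such root, let $P=P_{F_s}$ and let $x^*$ be the smallest maximizer in (4.7). Then $F_s(c)<\mu_1/\rho$, $x^*>\max(a_s,g)$ and*
$$c\le P<g\ \text{ on }[c,x^*),\qquad P(x^*)=g,\qquad P'(x^*)=0.\tag{4.8}$$

PROOF. For $s\le d$ and $x\ge\hat x_0+d$ we have $F_s(x)\ge\psi_0(x-\hat x_0-d)$, which grows exponentially. Also $U_1^{-1}(y)=y-\mu_1/\rho$ for $y\ge\mu_1/\rho$. Hence $P_{F_s}(x)\to-\infty$ as $x\to\infty$, locally uniformly in $s\le d$. So the maximum is attained and $N$ is continuous on $(-\infty,d]$.

If $F_s(c)\ge\mu_1/\rho$, then $P_{F_s}'=1-F_s'\le0$ on $[c,\infty)$, and $N(s)=c<g$. This happens for all sufficiently negative $s$, and it cannot happen at a root. At the other end, $\hat P(a_d)=\hat p>c=\hat P(c)$, so $a_d>c$ by Corollary 4.1. Since $F_d=\hat V_0$ on $[0,a_d]$, it follows that $N(d)\ge\hat P(a_d)>g$. The intermediate value theorem gives a root $s<d$.

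Because $P(c)=c<g$, the maximizer $x^*$ is interior, and $P'(x^*)=0$. By Lemma 4.1, $P$ is nondecreasing on $[0,x^*]$, which proves (4.8). From $F_s(x^*)>F_s(c)$ we get $g=P(x^*)<x^*$.

Finally, suppose that $a_s>c$. Then $0\le s<d$, so $F_s'(a_s)=1$ and $F_s(a_s)<\mu_1/\rho$. By (4.2) this gives $P'(a_s)>0$. Lemma 4.1 now yields $P\le P(a_s)<N(s)$ on $[c,a_s]$. Hence $x^*>a_s$. $\square$

**5. Main result and description of the optimal strategy.** Given $0\le a<x^*$ with $x^*>g$, and $b\in\mathbb R$, let $\alpha(a,x^*,b)$ be the following strategy.

- In regime $1$, follow the barrier policy at $b$, and switch when the reserve is zero.
- In regime $0$, do nothing while the reserve is in $(a,x^*)$. Switch as soon as it is at least $x^*$. As soon as it is at most $a$, adopt the barrier policy at $\hat x_0$ and never switch again.

We also allow $a=x^*=\infty$, in which case the firm never leaves regime $0$.

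Between a resale and the next purchase, $\mu_0t+\sigma W_t$ must increase by $x^*-c>0$. By continuity of $W$, the switching times do not accumulate, so the strategy is admissible. Its reserve is bounded and never becomes negative in regime $1$. In regime $0$, bankruptcy occurs exactly when the reserve reaches zero. Thus condition (c) of Proposition 3.1 holds.

5.1. *The case $\hat p\le g$.* The following statement combines Theorems 5.1 and 5.2 of [8].

THEOREM 5.1. *Assume one of the conditions*
$$\text{(i)}\quad\hat V_0(c)\ge\frac{\mu_1}\rho,\qquad\qquad\text{(ii)}\quad\hat V_0(c)<\frac{\mu_1}\rho\le\frac{\mu_0}\rho+\hat x_1+g-\hat x_0.$$
*Then $v_0=\hat V_0$, $v_1=\hat V_1$, and it is optimal never to leave regime $0$.*

*Under* (i), *$v_1(x)=\hat V_0(x+c)=x+c-\hat x_0+\mu_0/\rho$ for $x\ge0$, and in regime $1$ it is optimal to pay out the reserve and switch at once. Under* (ii), *it is optimal in regime $1$ to follow the barrier policy at $\hat x_1>0$ and switch when the reserve reaches zero.*

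PROOF. Under (i), Corollary 4.1 gives $\hat p=\hat P(c)=c$. Under (ii), $\hat p\le g$ by hypothesis. In both cases the same corollary shows that $c\le\hat P\le g$ on $[c,\infty)$. By (4.2) and (4.5), the pair $(\hat V_0,\hat V_1)$ satisfies (3.1) and (3.2). The strategy $\alpha(\infty,\infty,\hat x_1)$ satisfies (a) and (b), by (4.2) and because $\hat V_1(0)=\hat V_0(c)$. Proposition 3.1 gives the values and the optimality of this strategy.

Under (i) we also have $\hat x_1\le0$, $c>\hat x_0$ and $\hat P=c$ on $[c,\infty)$. The formula for $v_1$ then follows from (4.4). $\square$

REMARK 5.1. If $\hat p<g$, then $v_0(x)>v_1(x-g)$ for all $x\ge g$. Any purchase before $T$ makes $A_{T^-}$ positive, so by (3.4) no optimal strategy invests. If $\hat p=g$, the firm is indifferent to investing when $x\ge\hat x_0+d$.

5.2. *The case $\hat p>g$.* Let $R_t=x+\mu_0t+\sigma W_t$, and let $T_0$ be its hitting time of zero. For $x\ge0$, consider the stopping problem
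$$\bar v_0(x)=\sup_\tau\mathbb E\big[e^{-\rho(\tau\wedge T_0)}G(R_{\tau\wedge T_0})\big],\qquad G=\max\big(\hat V_0,\,v_1(\cdot-g)\big).\tag{5.1}$$
The supremum is over stopping times in $[0,\infty]$, and the reward is zero on $\{\tau\wedge T_0=\infty\}$. Put
$$\mathcal E_0=\{x\ge0:\bar v_0(x)=G(x)\},\qquad \bar x_{01}=\inf\{x\ge g:v_1(x-g)>\hat V_0(x)\}.$$
The next statement contains Theorem 5.3 of [8], where $x^*$ is written $x_{01}^*$.

THEOREM 5.2. *Assume that*
$$\hat V_0(c)<\frac{\mu_1}\rho\qquad\text{and}\qquad\frac{\mu_1-\mu_0}\rho>\hat x_1+g-\hat x_0.$$
*Take $s$ and $x^*$ from Proposition 4.1, and put $a=a_s$ and $L=F_s(c)$.*

(1) *We have $L=v_0(c)<\mu_1/\rho$ and*
$$v_1=w_1^L,\qquad v_0(x)=\begin{cases}F_s(x),&0\le x\le x^*,\\ v_1(x-g),&x\ge x^*.\end{cases}$$
*The strategy $\alpha(a,x^*,x_1^L)$ is optimal, and $\{x>0:v_0(x)=v_1(x-g)\}=[x^*,\infty)$.*

(2) *The reward $G$ equals $\hat V_0$ to the left of $\bar x_{01}$ and $v_1(\cdot-g)$ to its right. Moreover, $v_0=\bar v_0$ and*
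$$\mathcal E_0=\{0\le x<\bar x_{01}:v_0(x)=\hat V_0(x)\}\cup[x^*,\infty)=[0,a]\cup[x^*,\infty).$$

PROOF. (1) The second hypothesis says that $\hat p>g$, so Proposition 4.1 applies. With $w=w_{F_s}$ and $P=P_{F_s}$, define on $[0,\infty)$
$$\varphi_1=w,\qquad\varphi_0(x)=w\big(x-P(x\wedge x^*)\big).$$
By (4.4) and (4.8), $\varphi_0$ is $C^1$, and it equals $F_s$ on $[0,x^*]$ and $w(\cdot-g)$ on $[x^*,\infty)$. Its reservation price is $P(\cdot\wedge x^*)$, which lies in $[c,g]$ on $[c,\infty)$. So (3.2) holds by (4.5). Conditions (3.1) follow from (4.2) and (4.6), using $\mathcal L_0w\le\mathcal L_1w\le\rho w$ for $\varphi_0$ beyond $x^*$.

The strategy $\alpha(a,x^*,x_1^L)$ satisfies (a) and the dividend condition in (b), again by (4.2) and (4.6). It buys only where $\varphi_0=\varphi_1(\cdot-g)$, and it resells only at zero, where $\varphi_1(0)=\varphi_0(c)$. By Proposition 3.1 it is optimal and $v_i=\varphi_i$. Finally, $v_0(x)>v_1(x-g)$ for $0<x<x^*$. This is clear if $x<g$, and otherwise follows from $P(x)<g$.

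(2) For $x\ge g$, formulas (4.3) and (4.4) give
$$v_1(x-g)=U_1(x-g-x_1^L),\qquad\hat V_0(x)=U_1\big(x-\hat P(x)-\hat x_1\big).$$
Thus $v_1(x-g)>\hat V_0(x)$ exactly when $\hat P(x)>g+x_1^L-\hat x_1$. By Corollary 4.1 these points form a half-line. It contains $x^*$, because $x^*>a$ and so $F_s(x^*)>\hat V_0(x^*)$. This proves the assertion about $G$. Together with (4.6), it shows that $v_0=\hat V_0$ on $[0,a]$ and $v_0>\hat V_0$ on $(a,\infty)$. In view of (1),
$$v_0\ge G\ \text{ on }[0,\infty),\quad\text{with equality exactly on }[0,a]\cup[x^*,\infty).\tag{5.2}$$
Also $a<\bar x_{01}$. Otherwise we would have $g\le a<x^*$ and $v_1(a-g)\ge\hat V_0(a)=v_0(a)$, contrary to (1).

Now apply (3.3) to the strategy that does nothing in regime $0$. For $\theta=\tau\wedge T_0\wedge t$ it gives
$$\mathbb E\big[e^{-\rho\theta}v_0(R_\theta)\big]=v_0(x)-\mathbb E[A_\theta]\le v_0(x).$$
By (5.2) and Fatou's lemma, $\bar v_0\le v_0$. If $\tau$ is the first time that $R\notin(a,x^*)$, then $\tau\le T_0$, $\tau<\infty$, $A_\tau=0$ and $v_0(R_\tau)=G(R_\tau)$. Bounded convergence gives equality. So $\bar v_0=v_0$, and (5.2) identifies $\mathcal E_0$. $\square$

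5.3. *Computational aspects.* The proof of the main result is complete. We record two consequences, both for $\hat p>g$.

First, equation (4.7) has only one root below $d$. Indeed, Theorem 5.2 applies to every such root, and $s$ can be read off from $v_0$. We have $v_0'(0)/\hat V_0'(0)=\max(1-s,1)$, and if $s\ge0$, then $\hat x_0+s$ is the last point where $v_0=\hat V_0$. Hence $N<g$ to the left of the root and $N>g$ between the root and $d$, so the root can be found by bisection. In particular, $s<0$ exactly when the explicit number $N(0)$ exceeds $g$. In that case the firm pays no dividends under the old technology.

Second, the iteration of Proposition 5.1 in [8] converges geometrically. Start from $\hat V_0^{(0)}=\hat V_0$. For $k\ge0$, set $L_k=\hat V_0^{(k)}(c)$ and $\hat V_1^{(k)}=w_1^{L_k}$. Let $\hat V_0^{(k+1)}$ be the value of (5.1) with $\hat V_1^{(k)}$ in place of $v_1$.

PROPOSITION 5.1. *Under the hypotheses of Theorem 5.2, for all $x\ge0$ and $k\ge0$,*
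$$\max\big(|\hat V_1^{(k)}(x)-v_1(x)|,\ |\hat V_0^{(k+1)}(x)-v_0(x)|\big)\le\frac{\mu_1}\rho\,e^{-k m_0^+\lambda g}.$$

PROOF. Let $\delta_k=|L_k-L|$, so that $\delta_0\le\mu_1/\rho$. By (4.1), $|\hat V_1^{(k)}-v_1|\le\delta_k$. The rewards that define $\hat V_0^{(k+1)}$ and $\bar v_0=v_0$ therefore differ by at most $\delta_k$, and so do these two values. The rewards coincide below $g$. If $\theta_g$ is the hitting time of $g$ by $R$ started at $c$, it follows that
$$\delta_{k+1}\le\mathbb E[e^{-\rho\theta_g}]\,\delta_k=e^{-m_0^+\lambda g}\,\delta_k.\qquad\square$$
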